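\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\TV}{\mathbf{TV}}
\DeclareMathOperator{\MI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\SASM}{\ensuremath{\mathsf{SA}\cup\mathsf{SM}}}
\newcommand{\SASC}{\ensuremath{\mathsf{SA}\cup\mathsf{Succ}}}
\newcommand{\XOSSM}{\ensuremath{\mathsf{XOS}\cup\mathsf{SM}}}
\newcommand{\XOSSC}{\ensuremath{\mathsf{XOS}\cup\mathsf{Succ}}}
\newcommand{\MRSC}{\ensuremath{\mathsf{MR}\cup\mathsf{Succ}}}
\newcommand{\SG}{\textnormal{\textsc{StarGap}}}
\newcommand{\PD}{\textnormal{\textsc{PromiseDisjointness}}}

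\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Bounds for Combinatorial Auctions\\ with Additional Succinct Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well welfare can be approximated with polynomial communication when $m$ items are divided among $n$ subadditive or XOS bidders and additional succinct bidders. Qiu, Weinberg, and Zhang showed that the optimal ratios tend to $3$ and $2$ as $n\to\infty$. We find both ratios for every $n\ge2$. For subadditive bidders:
\begin{itemize}
\item The optimal ratio is $3-2/n$. Improving it by a constant takes $2^{\Omega(m)}$ communication, even if the succinct bidders are single-minded. The previous exponent was $\Omega(\sqrt m)$.
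\item For fixed $n$ and small $\eps$, the communication complexity of a $(3-2/n-\eps)$-approximation is $2^{m/2^{\Theta(1/\eps)}}$, up to polynomial factors. So the optimal ratio, including its second-order term, is $3-2/n-\Theta(1/\log m)$.
\end{itemize}
For XOS bidders:
\begin{itemize}
\item There is a deterministic $(2-1/n)$-approximation with polynomial communication. Improving it by a constant takes $2^{\Omega(m)}$ communication, even if the succinct bidders are single-minded.
\item With arbitrary succinct bidders, $2-1/n$ is also the optimal ratio for submodular, gross substitutes, and matroid rank valuations.
\end{itemize}
\end{abstract}

\section{Introduction}

A combinatorial auction divides a set $M$ of $m$ items among bidders with private monotone valuations $v_i:2^M\to\mathbb R_+$. The aim is to choose disjoint bundles $A_i$ with large welfare $\sum_i v_i(A_i)$. A valuation may take exponentially many bits to describe, so one asks what can be achieved when the bidders exchange only polynomially many.

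For the main complement-free classes the answer is known for every number $n\ge2$ of bidders. The optimal ratio is $2$ for subadditive valuations~\cite{Fei09,EFNTW19} and $1/(1-(1-1/n)^n)$ for XOS valuations~\cite{Fei09,DNS10}. For gross substitutes, an optimal allocation can be found~\cite{NS06}.

\subsection{Combinatorial Auctions with Additional Succinct Bidders}

Now add bidders who are \emph{succinct}, meaning that they can announce their entire valuations. Single-minded bidders are the basic example. Ron, Thomas, Weinberg, and Zhang~\cite{RTWZ24} used such mixed auctions to separate truthful mechanisms from algorithms. Qiu, Weinberg, and Zhang~\cite{QWZ25} then showed that succinct bidders make even the algorithmic problem harder.

Write $\mathsf{SA}$, $\mathsf{XOS}$, $\mathsf{SM}$, and $\mathsf{Succ}$ for subadditive, XOS, single-minded, and succinct valuations. Throughout, $n$ counts the non-succinct bidders and $c$ the succinct ones. The bounds of~\cite{QWZ25}, which to our knowledge are the best available, are these.
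\begin{itemize}
\item \SASC{} has a $(3-2/n)$-approximation. For \SASM{}, the ratio $3(1-4n^{-1/3})$ is hard, and so is $2.06$ when $n\ge3$. For fixed $n$, the lower bounds are $2^{\Omega(\min\{c,\sqrt m\})}$.
\item \XOSSC{} has a $2$-approximation. For \XOSSM{}, the ratio $2(1-4n^{-1/3})$ is hard, and so is $1/(1-(1-1/n)^n)+0.001$.
\end{itemize}
These bounds meet as $n\to\infty$, but leave a gap for each $n\ge3$ in the first case and each $n\ge2$ in the second. We close all of these gaps. Our lower bounds hold for randomized protocols. In the statements, $C$ is a sufficiently large absolute constant and $\eps\in(0,1/2]$ may depend on $m$.

\begin{theorem}\label{thm:SA}
Consider $n\ge2$ subadditive bidders and $c$ succinct bidders.
\begin{enumerate}[label=(\alph*)]
\item If $k\coloneqq\min\{c,m\}/2^{C/\eps}$ is at least $1$, then every $(3-2/n-\eps)$-approximation for \SASM{} uses at least $2^k$ communication.
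\item For each fixed $n$ there is $\gamma_n>0$ such that, for all $\eps\le\gamma_n$, \SASC{} has a $(3-2/n-\eps)$-approximation using $2^{m/2^{\gamma_n/\eps}}\poly(m)$ communication.
\end{enumerate}
In particular, for fixed $n$ and $c\ge m^{\Omega(1)}$, the best ratio achievable with polynomial communication is $3-2/n-\Theta(1/\log m)$ for both classes.
\end{theorem}

\begin{theorem}\label{thm:XOS}
Consider $n\ge2$ XOS bidders and $c$ succinct bidders.
\begin{enumerate}[label=(\alph*)]
\item If $k\coloneqq\min\{\eps^3c,\eps^4m\}$ is at least $C\log(1/\eps)$, then every $(2-1/n-\eps)$-approximation for \XOSSM{} uses $2^{\Omega(k)}$ communication.
\item \XOSSC{} has a deterministic $(2-1/n)$-approximation using polynomial communication.
\end{enumerate}
\end{theorem}

For example, the optimal ratio is $7/3$ for three subadditive bidders and $3/2$ for two XOS bidders. For constant $\eps$, both lower bounds are $2^{\Omega(\min\{c,m\})}$, and this exponent cannot be improved. Indeed, $2^m\poly(m)$ bits reveal all the valuations. With $2^c\poly(m)$ bits, one can try every set of single-minded winners and so recover the ratio achievable without single-minded bidders.

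When $n=2$, the single-minded bidders in the proof of Theorem~\ref{thm:SA}(a) have value zero and can be removed. Hence a randomized $(2-\eps)$-approximation for two subadditive bidders alone needs $2^{\Omega(m)}$ communication for constant $\eps$. Ezra, Feldman, Neyman, Talgam-Cohen, and Weinberg~\cite{EFNTW19} proved this for deterministic protocols, and proved $2^{\Omega(\sqrt m)}$ for randomized ones.

If the succinct bidders are unrestricted, the ratio $2-1/n$ is already optimal for the class $\mathsf{MR}$ of matroid rank functions.

\begin{theorem}\label{thm:MR}
Consider $n\ge2$ matroid rank bidders and one succinct bidder. If $\eps^5m\ge C\log(1/\eps)$, then every $(2-1/n-\eps)$-approximation for \MRSC{} uses $2^{\Omega(\eps^5m)}$ communication.
\end{theorem}

With Theorem~\ref{thm:XOS}(b), this settles $\calV\cup\mathsf{Succ}$ for every class $\mathsf{MR}\subseteq\calV\subseteq\mathsf{XOS}$, including gross substitutes and submodular valuations.

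The results have two limits. First, the second-order term in Theorem~\ref{thm:SA} is determined only for fixed $n$. When $n$ is much larger than $\log^3m$, the lower bound of~\cite{QWZ25} comes closer to $3$ than ours does. Second, the succinct bidder in Theorem~\ref{thm:MR} is not single-minded, and we do not determine the ratio for submodular together with single-minded bidders.

\subsection{Technical Highlights}

One can always optimize over the succinct bidders together with any \emph{one} other bidder. One can also ignore the succinct bidders. In a tight instance, these options must be equally good and nothing else may be better.

\paragraph{\XOSSM{} Lower Bound.}
Split the items into blocks, each consisting of many columns of $n$ items. For each column, a single-minded bidder offers $n-1$ for the rest of its block. Each XOS bidder chooses a codeword from a private list. The codeword names one column in each block, where she wants one item. If the lists share a codeword, every block yields $2n-1$. If they are disjoint, the bidders name different columns in most blocks, and such a block yields only $n$.

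\paragraph{\SASM{} Lower Bound.}
Place the subadditive bidders on a cycle, with a separate market of items for each adjacent pair. In a $1$-instance each market yields $2$ and the single-minded bidders earn another $n-2$. In a $0$-instance each market yields at most $1$, and serving the single-minded bidders ruins all markets except the two next to one bidder. The ratio is $(3n-2)/n$.

Within a market we build on the set cover valuations of~\cite{EFNTW19}, with two changes. First, the covering sets are public and only their \emph{prices} are private. Prices can be changed gradually, which leads to a simple communication problem on a subdivided star. Second, an allocation may serve any fraction of the single-minded bidders, so the damage to a market must be proportional to that fraction. We arrange this by covering each block separately from one short global list of sets, and averaging over the allowed length of the list.

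\paragraph{Algorithms.}
We strengthen the configuration LP by letting each bidder propose a bundle for herself \emph{together with} a disjoint bundle for the succinct bidders. For XOS bidders, contention resolution then gives exactly $2-1/n$. For subadditive bidders, we show that instances on which the algorithm of~\cite{QWZ25} is nearly tight are very rigid. In particular, the valuations are nearly additive wherever three proposals overlap. Using the Kalton--Roberts theorem, we can then repeatedly settle a third of the disputed items at little loss, and finish by brute force.

\subsection{Related Work}

The closest work is~\cite{QWZ25}. From it we take the model, the surrogate for the succinct bidders, the $(3-2/n)$-approximation that our algorithm extends, and the idea of using single-minded bidders to force the others to coordinate. For two subadditive bidders alone, the ratio $2-\Theta(1/\log m)$ is due to~\cite{EFNTW19}. So are the symmetrized set cover valuations and the idea of making the inputs nearly equal in a $0$-instance. Our communication problem is a multi-player version of the gap $\ell_\infty$ problem of Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS04}, and we use their information complexity method.

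The matroids in Theorem~\ref{thm:MR} are those of Balcan and Harvey~\cite{BH18} with different parameters. They were used for simultaneous auctions in~\cite{DRV22}. See~\cite{Qiu26} for recent lower bounds on dominant strategy mechanisms for gross substitutes. We do not consider incentives here.

\section{Preliminaries}

\paragraph{Valuation Classes.}
Valuations are monotone, with $v(\emptyset)=0$. Up to a common scale, all values are integers with $\poly(m)$ bits, and $n,c\le\poly(m)$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions, called clauses. It is \emph{single-minded} if it takes one value on the supersets of some bundle and is zero elsewhere.

Following~\cite{QWZ25}, a class is \emph{succinct} if it has $2^{\poly(m)}$ members. An algorithm for $\calV\cup\mathsf{Succ}$ must handle any given succinct class, while a lower bound may choose the class.

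\paragraph{Communication and Approximation.}
We use the number-in-hand blackboard model with public and private coins. The transcript, which includes the public coins, determines the output. The cost is the expected number of bits written on the worst input. An $\alpha$-approximation has expected welfare at least $\OPT/\alpha$ on every input.

\begin{lemma}\label{lem:gap}
Let $T>0$ and $\alpha+\eps/2\le3$. If $\OPT\ge(\alpha+\eps/2)T$, then an $\alpha$-approximation has welfare greater than $T$ with probability at least $\eps/18$.
\end{lemma}
\begin{proof}
If that probability is $\pi$, then $\OPT/\alpha\le T+\pi\OPT$. So $\pi\ge1/\alpha-1/(\alpha+\eps/2)\ge\eps/18$.
\end{proof}

\paragraph{Tools.}
We use the Chernoff bound in the form $\Pr[X\ge t]\le2^{-t}$ for binomial $X$ and $t\ge6\E[X]$. We also use three published results.

\begin{proposition}[Fair Contention Resolution~\cite{FV10}]\label{prop:FV}
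Suppose each player $i$ requests an item independently with probability $x_i$. There is a randomized rule, depending only on the $x_i$ and on the set of requesters, under which each player, conditioned on requesting the item, receives it with probability $(1-\prod_i(1-x_i))/\sum_ix_i$.
\end{proposition}

\begin{proposition}[Kalton--Roberts~\cite{KR83}]\label{prop:KR}
Let $f$ be a real function on the subsets of a finite set, with $f(\emptyset)=0$ and $|f(X\cup Y)-f(X)-f(Y)|\le\Delta$ for all disjoint $X,Y$. Then some additive function is within $45\Delta$ of $f$ on every set.
\end{proposition}

If $f\ge0$, the negative coefficients of this additive function sum to at least $-45\Delta$. Dropping them leaves a nonnegative additive function within $90\Delta$ of $f$.

\begin{proposition}[\PD{}~\cite{Gro09}]\label{prop:PD}
Let $n$ players hold sets $X_1,\dots,X_n\subseteq[z]$. Distinguishing, with probability $2/3$, sets with a common element ($1$-instances) from pairwise disjoint sets ($0$-instances) takes $\Omega(z/n)$ communication.
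\end{proposition}

\section{Algorithms}

This section proves Theorem~\ref{thm:XOS}(b) and the following form of Theorem~\ref{thm:SA}(b).

\begin{theorem}\label{thm:SAalg}
For each fixed $n\ge2$ there is $\kappa>0$ such that, for every integer $r\ge1$, \SASC{} has a $(3-2/n-\kappa/r)$-approximation using $2^{2m(2/3)^r}\poly(m,r)$ communication.
\end{theorem}

Theorem~\ref{thm:SA}(b) follows by taking $\gamma_n=\kappa/8$ and $r=\min\{\lfloor\kappa/\eps\rfloor,\lceil2\log_2(2m)\rceil\}$.

\subsection{A Linear Program over Pairs}

The succinct bidders begin by announcing their valuations. As in~\cite{QWZ25}, we replace them with one bidder $0$, where $v_0(P)$ is the best welfare they can obtain from the items $P$. Everyone knows $v_0$.

A \emph{pair} for bidder $k\in[n]$ consists of disjoint sets $(P_k,S_k)$, intended for bidders $0$ and $k$. Its \emph{free items} are $G_k\coloneqq M\setminus(P_k\cup S_k)$. Let $\mu_k$ be a distribution over pairs for $k$, and let $x_{k,e}\coloneqq\Pr_{\mu_k}[e\in S_k]$. We call $(\mu_1,\dots,\mu_n)$ \emph{feasible} if
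\begin{equation}\label{eq:LP}
\Pr_{\mu_k}[e\in G_k]\;\ge\;\sum_{i\in[n]\setminus\{k\}}x_{i,e}\qquad\text{for all }k\in[n],\ e\in M.
\end{equation}
This implies $\sum_{i\in[n]}x_{i,e}\le1$. Every allocation $(O_0,\dots,O_n)$ gives a feasible tuple, in which $\mu_k$ is the point mass on $(O_0,O_k)$.

\begin{lemma}\label{lem:LP}
Suppose each bidder $k$ knows a $\poly(m)$-bit weight $\phi_k(P,S)$ for every pair. A deterministic protocol with polynomial communication publishes a feasible tuple, with supports of polynomial size, that maximizes $\sum_k\E_{\mu_k}[\phi_k]$.
\end{lemma}
\begin{proof}
We argue as for the configuration LP~\cite{NS06}. The problem is a feasible and bounded linear program with $n(m+1)$ constraints besides nonnegativity. Its dual has $n(m+1)$ variables, and each dual constraint is known to one bidder. So the bidders can serve as a separation oracle by announcing violated constraints. After polynomially many calls, the ellipsoid method gives an optimal primal solution supported on the announced pairs~\cite{GLS88}.
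\end{proof}

\subsection{\texorpdfstring{$(2-1/n)$-approximation for \XOSSC{}}{(2-1/n)-approximation for XOS+Succ}}

The algorithm has three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:LP} with $\phi_k(P,S)=v_k(S)+v_0(P)/n$.
\item For each pair $(P,S)$ in the support of $\mu_k$, bidder $k$ announces a nonnegative additive function that is at most $v_k$ everywhere and equals $v_k$ at $S$. Let $\hat v_k$ be the maximum of the functions she announces.
\item Output an optimal allocation for the public valuations $v_0,\hat v_1,\dots,\hat v_n$.
\end{enumerate}
In Step~2, the admissible functions form a polytope, which is nonempty because $v_k$ is XOS. A vertex of it has polynomially many bits. So the communication is polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:XOS}(b)]
The LP value is at least $\OPT$, and $\hat v_k\le v_k$. It therefore suffices to give a random allocation whose expected welfare under $v_0,\hat v_1,\dots,\hat v_n$ is at least $n/(2n-1)$ times the LP value.

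Draw $(P_k,S_k)\sim\mu_k$ independently, and let bidder $k$ request the items in $S_k$. Independently choose one of the following modes.
\begin{itemize}
\item Mode $0$ has probability $(n-1)/(2n-1)$. Each item is assigned among bidders $1,\dots,n$ by Proposition~\ref{prop:FV}.
\item Mode $k\in[n]$ has probability $1/(2n-1)$. Bidder $0$ gets $P_k$ and bidder $k$ gets $S_k$. Each item of $G_k$ is assigned among the bidders in $[n]\setminus\{k\}$ by Proposition~\ref{prop:FV}.
\end{itemize}
Bidder $0$ has expected value $\sum_k\E[v_0(P_k)]/(2n-1)$, which is $n/(2n-1)$ times her share of the objective.

Now condition on $S_i$ and fix $e\in S_i$. Write $x_j=x_{j,e}$ and $q_k=\prod_{j\ne k}(1-x_j)$. In mode $i$, bidder $i$ receives $e$. In mode $k\notin\{0,i\}$, by~\eqref{eq:LP} and independence, she receives it with probability
\[
\Pr[e\in G_k]\cdot\frac{1-q_k}{\sum_{j\ne k}x_j}\;\ge\;1-q_k .
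\]
For mode $0$, fix any $k$ and order the bidders so that $k$ is last. Then
\[
1-\prod_j(1-x_j)\;=\;\sum_jx_j\prod_{j'\text{ before }j}(1-x_{j'})\;\ge\;q_k\sum_jx_j .
\]
So in mode $0$ she receives $e$ with probability at least $\max_kq_k$. In total she receives $e$ with probability at least
\[
\frac1{2n-1}\Big(1+\sum_{k\ne i}\big((1-q_k)+q_k\big)\Big)\;=\;\frac n{2n-1}.
\]
Applying linearity of expectation to the additive function announced for $S_i$, her expected value under $\hat v_i$ is at least $\frac n{2n-1}v_i(S_i)$. Averaging over $S_i$ and summing over bidders completes the proof.
\end{proof}

\subsection{\texorpdfstring{$(3-2/n-\eps)$-approximation for \SASC{}}{(3-2/n-eps)-approximation for SA+Succ}}

Fix $n$, and let $\delta\coloneqq1/(Dr)$ for a large integer $D=D(n)$. The first two steps below are the algorithm of~\cite{QWZ25}.
\begin{enumerate}
\item Each bidder $k$ announces the best allocation between bidder $0$ and herself, and its welfare. The largest such welfare $Z$ satisfies $Z\le\OPT\le nZ$. We may assume $Z>0$.
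\item Run Feige's $2$-approximation~\cite{Fei09} on the subadditive bidders alone.
\item For each integer $0\le i\le2n^2/\delta$, rescale all values so that $Z(1+i\delta/(2n))$ becomes $(3n-2)/2$, and run the search described next.
\item Output the best allocation found.
\end{enumerate}

A pair for $k$ is \emph{good} if $v_0(P_k)\ge n/2-1-2\delta$ and $v_k(S_k)\ge1-3n\delta$. A \emph{profile} $\xi$ consists of one good pair for each bidder. For nonempty $I\subseteq[n]$, its \emph{atom} $C_I$ is the set of items $e$ with $\{k:e\in S_k\}=I$. We also define
\[
H(\xi)\coloneqq\bigcup_kS_k\setminus\bigcup_kG_k,\qquad H_j(\xi)\coloneqq\bigcup_{k\ne j}S_k\setminus\bigcup_{k\ne j}G_k .
\]
Note that $H_i(\xi)\cap H_j(\xi)\subseteq H(\xi)$ whenever $i\ne j$.

The bidders \emph{examine} a profile as follows. For each $I$ with $|I|\ge3$ and each $k\in I$, bidder $k$ announces disjoint $X,Y\subseteq C_I$ maximizing $v_k(X)+v_k(Y)-v_k(X\cup Y)$. These sets and all the $P_k,S_k$ generate a Boolean algebra whose size is bounded in terms of $n$. Every bidder announces her value for every set in this algebra. The best allocation made of such sets is recorded.

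The search is:
\begin{enumerate}[label=(\roman*)]
\item Find a feasible tuple supported on good pairs, using Lemma~\ref{lem:LP} with $\phi_k$ the indicator of goodness. Stop if there is none. Let $\mu=\mu_1\times\dots\times\mu_n$.
\item For each profile $\xi$ in the support of $\mu$, each bidder $j$ announces a good pair $(P,S)$ maximizing $v_j(S\setminus\bigcup_{k\ne j}S_k)$, together with the maximum $b_j(\xi)$. Let $\xi^j$ be $\xi$ with its $j$th pair replaced by this one. Examine $\xi,\xi^1,\dots,\xi^n$.
\item Consider the sequences $\xi_1,\dots,\xi_r$ from the support of $\mu$ for which $R\coloneqq\bigcap_tH(\xi_t)$ has size at most $2m(2/3)^r$. Choose one that minimizes $\sum_{t,j}b_j(\xi_t)$, and let $R_j\coloneqq\bigcap_tH_j(\xi_t)$.
\item Each bidder $j$ announces $v_j((R_j\setminus R)\cup T)$ for all $T\subseteq R$. Record the best allocation that gives $R_j\setminus R$ to each $j$ and divides $R$ among them.
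\end{enumerate}
The sets $R_j\setminus R$ are pairwise disjoint, so Step~(iv) does produce an allocation.

\begin{lemma}\label{lem:shrink}
The sequence in Step~(iii) exists, and satisfies $\sum_{t,j}b_j(\xi_t)\le2r\sum_j\E_\mu[b_j]$.
\end{lemma}
\begin{proof}
Fix an item $e$, let $s=\sum_kx_{k,e}$, and choose $k$ with $x_{k,e}\le s/2$. By~\eqref{eq:LP}, $\Pr[e\in G_k]\ge s/2$. Hence $\Pr_\mu[e\in H(\xi)]\le\min\{s,1-s/2\}\le2/3$.

For $r$ independent samples from $\mu$, it follows that $\E|R|\le m(2/3)^r$. So the size condition holds with probability at least $1/2$. Conditioning on it at most doubles the expectation of $\sum_{t,j}b_j(\xi_t)$.
\end{proof}

Since $n$ is fixed, only polynomially many profiles are examined at each scale. This gives the communication bound of Theorem~\ref{thm:SAalg}.

For the analysis, work at a scale where $(3n-2)/2\le\OPT\le(3n-2)/2+\delta$. Step~3 tries such a scale. We will show that the expected welfare is at least $n/2+\delta$. Let $(O_0,\dots,O_n)$ be an optimal allocation. If $\sum_{k\ge1}v_k(O_k)\ge n+2\delta$, then Step~2 suffices. Steps~1 and~3 are deterministic, so it remains to refute the following assumption.
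\begin{equation}\label{eq:assume}
\sum_{k\ge1}v_k(O_k)<n+2\delta,\text{ and all allocations from Steps 1 and 3 have welfare below }\frac n2+\delta .
\end{equation}

Assume~\eqref{eq:assume} for the rest of this section. Its first part gives $v_0(O_0)>n/2-1-2\delta$. Step~1 gives $v_0(O_0)+v_j(O_j)<n/2+\delta$, and so $v_j(O_j)<1+3\delta$, for every $j\in[n]$. Subtracting these bounds from $\OPT$,
\[
v_k(O_k)\;>\;\frac{3n-2}2-\Big(\frac n2+\delta\Big)-(n-2)(1+3\delta)\;\ge\;1-3n\delta .
\]
Thus every $(O_0,O_k)$ is good, and the search passes Step~(i).

We write $x\lesssim y$ if $x\le y+O(\delta)$, where the hidden constant depends only on $n$, and not on $D$ or $r$. We write $x\approx y$ if both $x\lesssim y$ and $y\lesssim x$. For a profile, let $w_I\coloneqq\max_{k\in I}v_k(C_I)$.

\begin{lemma}\label{lem:rigid}
Every examined profile satisfies the following.
\begin{enumerate}[label=(\alph*)]
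\item $v_j(G_k)\lesssim0$ for distinct $j,k\in[n]$.
\item If $|I|\ge3$ and $k\in I$, then $v_k(X)+v_k(Y)\approx v_k(X\cup Y)$ for all disjoint $X,Y\subseteq C_I$.
\item $\sum_{I\ni k}w_I\approx v_k(S_k)\approx1$ for each $k\in[n]$.
\item $\sum_kw_{\{k\}}\lesssim\sum_{|I|\ge3}(|I|-2)w_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first consider only sets in the algebra of the profile. If $T_1,\dots,T_n$ are disjoint and avoid $P_k$, we can also give $P_k$ to bidder $0$. So~\eqref{eq:assume} implies
\begin{equation}\label{eq:budget}
\sum_{j\in[n]}v_j(T_j)\;\le\;1+3\delta .
\end{equation}
Since $v_k(S_k)\ge1-3n\delta$, this proves (a) and $v_k(S_k)\approx1$.

Let $T_j\subseteq S_k$, for $j\ne k$, be disjoint sets with union $T$. By~\eqref{eq:budget} and subadditivity,
\[
\sum_{j\ne k}v_j(T_j)\;\lesssim\;v_k(S_k)-v_k(S_k\setminus T)\;\le\;v_k(T).
\]
Applying this to a single set, and then exchanging $j$ and $k$, gives
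\begin{equation}\label{eq:agree}
v_j(T)\approx v_k(T)\qquad\text{for }T\subseteq S_j\cap S_k .
\end{equation}
Applying it to two sets gives, for distinct $i,j,k$ and disjoint $X\subseteq S_i\cap S_k$ and $Y\subseteq S_j\cap S_k$,
\begin{equation}\label{eq:super}
v_k(X)+v_k(Y)\;\approx\;v_i(X)+v_j(Y)\;\lesssim\;v_k(X\cup Y).
\end{equation}
In particular, \eqref{eq:super} holds for the sets $X,Y\subseteq C_I$ that bidder $k$ announced. These maximize the difference between the two sides, so (b) holds for all disjoint subsets of $C_I$.

For (c), let $T$ be a union of atoms inside $S_j\cap S_k$, where $j\ne k$. Every such atom other than $C_{\{j,k\}}$ lies in a third set $S_i$. Splitting these atoms off one at a time with~\eqref{eq:super}, and using~\eqref{eq:agree}, shows that the sum of $w_I$ over the atoms of $T$ is $\lesssim v_j(T)$. Now give $C_{\{k\}}$ to $k$, and give each other atom $C_I$ with $I\ni k$ to a member of $I\setminus\{k\}$. Then~\eqref{eq:budget} yields $\sum_{I\ni k}w_I\lesssim1$. The reverse inequality is subadditivity.

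For (d), give each atom $C_I$ to bidder $\min I$. By subadditivity and (c), bidder $k$ has value at least
\[
v_k(S_k)-\sum_{I\ni k,\ \min I\ne k}w_I\;\approx\;\sum_{I:\,\min I=k}w_I .
\]
By~\eqref{eq:assume} and (c), we get $\sum_Iw_I\lesssim n/2\approx\frac12\sum_I|I|w_I$. This rearranges to (d).
\end{proof}

The next lemma bounds the right side of (d) by the value that survives a fresh sample. Write $S'_l$ and $G'_l$ for the sets of a profile $\xi'\sim\mu$, and define
\[
u_k(S)\;\coloneqq\;\E_{\xi'\sim\mu}\Big[v_k\Big(S\setminus\bigcup_{l\ne k}S'_l\Big)\Big].
\]

\begin{lemma}\label{lem:triples}
For every examined profile and every $k\in[n]$, we have $\sum_{I\ni k,\,|I|\ge3}w_I\lesssim u_k(S_k)$.
\end{lemma}
\begin{proof}
The sum is empty if $n=2$, so let $n\ge3$. Fix $I\ni k$ with $|I|\ge3$. By Lemma~\ref{lem:rigid}(b) and Proposition~\ref{prop:KR}, there are weights $a_e\ge0$ with $v_k(T)\approx\sum_{e\in T}a_e$ for all $T\subseteq C_I$. Given $l\ne k$, choose $j\in[n]\setminus\{k,l\}$. Then
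\[
\E[v_k(C_I\cap S'_l)]\;\approx\;\sum_{e\in C_I}a_ex_{l,e}\;\le\;\sum_{e\in C_I}a_e\Pr[e\in G'_j]\;\approx\;\E[v_k(C_I\cap G'_j)]\;\lesssim\;0 .
\]
The middle inequality is~\eqref{eq:LP}. The last is Lemma~\ref{lem:rigid}(a) for $\xi'$, which is also examined.

Let $U$ be the union of the atoms $C_I$ with $I\ni k$ and $|I|\ge3$. By subadditivity and Lemma~\ref{lem:rigid}(c), the sum in the statement is $\lesssim v_k(U)$. Also, $U$ is covered by $S_k\setminus\bigcup_{l\ne k}S'_l$ and the sets $C_I\cap S'_l$ above. Applying subadditivity and taking expectations gives $v_k(U)\lesssim u_k(S_k)$.
\end{proof}

\begin{lemma}\label{lem:small}
For every $j\in[n]$, we have $\E_\mu[b_j]\lesssim0$.
\end{lemma}
\begin{proof}
Since $|I|-2\le(1-2/n)|I|$, Lemmas~\ref{lem:rigid}(d) and~\ref{lem:triples} give, for every $\xi$ in the support of $\mu$,
\[
\sum_kw_{\{k\}}\;\lesssim\;\Big(1-\frac2n\Big)\sum_ku_k(S_k).
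\]
As $\mu$ is a product distribution, $\E_\mu[w_{\{k\}}]=\E_\mu[u_k(S_k)]$. Taking expectations therefore gives $\sum_k\E_\mu[u_k(S_k)]\lesssim0$.

Now apply the same two lemmas to $\xi^j$. In this profile $w_{\{j\}}=b_j(\xi)$, and the sets $S_k$ with $k\ne j$ are those of $\xi$. Using $|I|-2\le|I\setminus\{j\}|$, we get $b_j(\xi)\lesssim\sum_{k\ne j}u_k(S_k)$. Take expectations once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SAalg}]
The set $O_j\setminus H_j(\xi)$ is covered by $O_j\setminus\bigcup_{k\ne j}S_k$ and the sets $G_k$ with $k\ne j$. The pair $(O_0,O_j)$ is good, so Lemma~\ref{lem:rigid}(a) gives $v_j(O_j\setminus H_j(\xi))\lesssim b_j(\xi)$. By subadditivity and Lemmas~\ref{lem:shrink} and~\ref{lem:small},
\[
\sum_{j\in[n]}v_j(O_j\cap R_j)\;\ge\;\sum_{j\in[n]}v_j(O_j)-\sum_{t,j}v_j(O_j\setminus H_j(\xi_t))\;\ge\;n-O(r\delta)\;=\;n-O(1/D).
\]
For large $D$ this exceeds $n/2+\delta$. Step~(iv) considers the allocation that gives each $j$ the bundle $(R_j\setminus R)\cup(O_j\cap R)\supseteq O_j\cap R_j$. This contradicts~\eqref{eq:assume}.

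The approximation ratio is thus at most $(3n-2+2\delta)/(n+2\delta)\le3-2/n-\delta/n$. Take $\kappa=1/(nD)$.
\end{proof}

\section{Hardness of Approximation}

In each reduction, $a\le n$ of the non-succinct bidders are active. Unused bidders have value zero, and unused items are ignored. The succinct valuations do not depend on the players' inputs.

\subsection{\texorpdfstring{Hardness for \XOSSM{}}{Hardness for XOS+SM}}

\begin{lemma}\label{lem:words}
Let $a\ge2$ and $B\ge1$ be integers and let $\delta\in(0,1)$. Put $K=\lceil6a/\delta\rceil$ and $z=\lfloor2^{\delta B}\rfloor$. There are words $w_1,\dots,w_z\in[K]^B$ such that, for all distinct $\ell_1,\dots,\ell_a$,
\[
\sum_{b\in[B]}\big(a-|\{w_{\ell_1}(b),\dots,w_{\ell_a}(b)\}|\big)\;\le\;\delta aB .
\]
\end{lemma}
\begin{proof}
Choose all symbols independently and uniformly. The sum counts the pairs $(i,b)$ for which $w_{\ell_i}(b)=w_{\ell_j}(b)$ for some $j<i$. It is dominated by a binomial variable with $aB$ trials and success probability $a/K\le\delta/6$. So it exceeds $\delta aB$ with probability at most $2^{-\delta aB}$. Finally, $\binom za2^{-\delta aB}<1$.
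\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:XOS}(a)]
Let $a=\min\{n,\lceil4/\eps\rceil\}$ and $\delta=\eps/8$. Apply Lemma~\ref{lem:words} with the largest $B$ such that $BK\le c$ and $BKa\le m$. Since $K=O(\eps^{-2})$, we have $\log z=\Omega(k)$.

The items are $[B]\times[K]\times[a]$, and the first coordinate is the \emph{block}. For each $(b,y)\in[B]\times[K]$, a single-minded bidder has value $a-1$ for the bundle $\{b\}\times([K]\setminus\{y\})\times[a]$. As $K\ge3$, at most one of them wins in each block. Given a \PD{} input $X_1,\dots,X_a\subseteq[z]$, define the XOS valuations
\[
v_i(S)\;\coloneqq\;\max_{\ell\in X_i}\big|\{b:(b,w_\ell(b),i)\in S\}\big|,
\]
with $v_i=0$ if $X_i$ is empty.

If $\ell$ lies in every $X_i$, give $(b,w_\ell(b),i)$ to bidder $i$ and serve the single-minded bidders $(b,w_\ell(b))$. The welfare is $(2a-1)B$.

If the $X_i$ are disjoint, fix an allocation and let $\ell_i$ attain the maximum for bidder $i$, using an unused index if $X_i$ is empty. The $\ell_i$ are distinct. Let $d_b$ be the number of distinct symbols among the $w_{\ell_i}(b)$. A block with no single-minded winner contributes at most $a$. If $(b,y)$ wins, then block $b$ contributes at most
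\[
a-1+|\{i:w_{\ell_i}(b)=y\}|\;\le\;a+(a-d_b).
\]
By Lemma~\ref{lem:words}, the welfare is at most $(1+\delta)aB$.

The ratio between the two cases is at least $2-1/a-2\delta\ge2-1/n-\eps/2$. By Lemma~\ref{lem:gap}, the players solve \PD{} by running the approximation $O(1/\eps)$ times and announcing their values after each run. By Proposition~\ref{prop:PD}, the approximation costs at least $\Omega(\eps z/a)-O(a\log B)$. This is $2^{\Omega(k)}$ when $k\ge C\log(1/\eps)$.
\end{proof}

\subsection{\texorpdfstring{Hardness for \MRSC{}}{Hardness for MR+Succ}}

The next lemma is the construction of~\cite{BH18}. We include a proof for our parameters.

\begin{lemma}\label{lem:matroid}
Let $\lambda$ be a positive integer dividing $B$. Let $A_1,\dots,A_z$ be sets of size $B$, any two of which share at most $B/(4\lambda^2)$ elements. For every $X\subseteq[z]$ there is a matroid rank function $\rho_X\le B$ with $\rho_X(A_\ell)=B$ for $\ell\in X$ and $\rho_X(A_\ell)\le B/\lambda$ for $\ell\notin X$.
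\end{lemma}
\begin{proof}
Write $A(J)=\bigcup_{\ell\in J}A_\ell$, and define
\[
F(S,J)\coloneqq|S\cup A(J)|-(B-B/\lambda)|J|,\qquad
\rho_X(S)\coloneqq\min\Big\{B,\ \min_{J\subseteq[z]\setminus X,\ |J|\le2\lambda}F(S,J)\Big\}.
\]
For $|J|\le4\lambda$ we have $|A(J)|\ge B|J|-\binom{|J|}2B/(4\lambda^2)$, and hence
\begin{equation}\label{eq:expand}
F(S,J)\;\ge\;F(\emptyset,J)\;\ge\;B|J|/(2\lambda).
\end{equation}
So $\rho_X(\emptyset)=0$. The function is integer-valued and monotone, and adding an element raises it by at most $1$.

We check submodularity for sets $S,T$. If $\rho_X(S)$ or $\rho_X(T)$ equals $B$, it follows from monotonicity. Otherwise let $J,J'$ attain the two minima. Then
\[
F(S,J)+F(T,J')\;\ge\;F(S\cup T,J\cup J')+F(S\cap T,J\cap J')\;\ge\;\rho_X(S\cup T)+\rho_X(S\cap T).
\]
The last step is valid even if $|J\cup J'|>2\lambda$, since then $F(S\cup T,J\cup J')\ge B$ by~\eqref{eq:expand}. Thus $\rho_X$ is a matroid rank function.

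For $\ell\notin X$, the choice $J=\{\ell\}$ gives $\rho_X(A_\ell)\le B/\lambda$. For $\ell\in X$, every allowed $J$ has $F(A_\ell,J)\ge F(\emptyset,J)+B-|J|B/(4\lambda^2)\ge B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MR}]
Let $a=\min\{n,\lceil4/\eps\rceil\}$, $\lambda=\lceil8/\eps\rceil$, and $K=96\lambda^2$. Let $B$ be the largest multiple of $\lambda$ with $BKa\le m$. Apply Lemma~\ref{lem:words} to pairs of words, with $\delta=1/(8\lambda^2)$. The resulting $z=2^{\Omega(\eps^5m)}$ sets $A_\ell=\{(b,w_\ell(b)):b\in[B]\}$ satisfy the hypothesis of Lemma~\ref{lem:matroid}.

The items are $a$ disjoint copies of $[B]\times[K]$. Bidder $i$ evaluates $\rho_{X_i}$ on her items from copy $i$. The succinct bidder has value $(a-1)B$ if, for some $\ell$, she gets every item outside the $a$ copies of $A_\ell$. Otherwise she has value zero. This is one fixed valuation, so it forms a succinct class.

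In a $1$-instance of \PD{}, welfare $(2a-1)B$ is attainable. Consider a $0$-instance. If the succinct bidder is not served, the welfare is at most $aB$. If she is served, the others are confined to the copies of some $A_\ell$, and at most one of them has $\ell\in X_i$. So the welfare is at most $(1+1/\lambda)aB$. The ratio is at least $2-1/n-\eps/2$, and we conclude as in the previous proof.
\end{proof}

\subsection{\texorpdfstring{Hardness for \SASM{}}{Hardness for SA+SM}}

We need a communication problem and a family of valuations. Their properties are stated here and proved in Sections~\ref{sec:star} and~\ref{sec:market}, respectively.

\begin{definition}[\SG{}]
Take a tree formed by $n$ paths, called \emph{legs}, that have $q$ edges each and share a center $u_0$. Let $u_i$ be the leaf of leg $i$. In $\SG_{n,q,z}$, each player $i\in[n]$ holds a vector $s_i$ of $z$ vertices of the tree.
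\begin{itemize}
\item In a $0$-instance, for every coordinate $\ell$, some edge contains all of $s_1(\ell),\dots,s_n(\ell)$.
\item In a $1$-instance, some coordinate $\ell$ has $s_i(\ell)=u_i$ for every $i$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:star}
A protocol that never accepts a $0$-instance of $\SG_{n,q,z}$, and accepts each $1$-instance with probability at least $\pi$, has cost at least $\pi^2z/(2n^6q^2)$.
\end{theorem}

\begin{definition}[Price List]
Fix an integer $\lambda\ge2$. A \emph{price list} on a set $\calC$ assigns a price $p(\ell,\sigma)\in[1/\lambda,1]$ to each $\ell\in\calC$ and each \emph{color} $\sigma\in\{0,+,-\}$. Prices are multiples of $1/\lambda^2$. For each $\ell$, at most one color has price below $1$.
\end{definition}

Given \emph{windows} $W_1,\dots,W_B\subseteq[N]$, we write $x[b]$ for the restriction of $x\in\{0,1\}^N$ to $W_b$.

\begin{proposition}\label{prop:market}
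For all integers $\lambda\ge2$ and $N\ge1$ there exist:
\begin{itemize}
\item a code $\calC\subseteq\{0,1\}^N$ with $|\calC|\ge e^{N/8}$, a map $x\mapsto\ell(x)$ from $\{0,1\}^N$ to $\calC$, and windows $W_1,\dots,W_B$;
\item a set of items $Q=Q_1\sqcup\dots\sqcup Q_B$, with a partition $Q_b=Q_b^0(y)\sqcup Q_b^+(y)\sqcup Q_b^-(y)$ for each $b$ and each $y\in\{0,1\}^{W_b}$;
\item for each price list $p$ on $\calC$, a monotone function $f_p:2^Q\to[0,1]$ whose values are multiples of $1/(2\lambda^3B)$.
\end{itemize}
The quantities $|Q|$, $\sum_b2^{|W_b|}$, and $\sum_{b<b'}|W_b\cap W_{b'}|$ are at most $2^{O(\lambda)}N$, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $f_p(S\cup T)\le f_p(S)+f_p(T)+5/(2\lambda)$ for all $S,T$.
\item $f_p(S)+f_p(T)\le1$ for disjoint $S,T$.
\item If $p(\ell,\sigma)=1/\lambda$, then $f_p\big(\bigcup_bQ_b^\sigma(\ell[b])\big)\ge1-3/\lambda$.
\item Let $p(\ell(x),0)=1/\lambda$ and $\Gamma\subseteq[B]$. If $S,T$ are disjoint and both avoid $\bigcup_{b\in\Gamma}Q_b^0(x[b])$, then $f_p(S)+f_p(T)\le1-|\Gamma|/B+3/\lambda$.
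\item If $\|p-p'\|_\infty\le1/\lambda^2$, then $\|f_p-f_{p'}\|_\infty\le1/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:SA}(a)]
Let $\lambda=\lceil100/\eps\rceil$, $a=\min\{n,\lambda\}$, and $q=2(\lambda^2-\lambda)$. Apply Proposition~\ref{prop:market}, with $N$ chosen below. We reduce from $\SG_{a,q,|\calC|}$, indexing its coordinates by $\calC$.

\medskip\noindent\emph{Markets.}
Take $a$ disjoint copies of $Q$, called markets. For a bundle $S$, let $S^{(j)}\subseteq Q$ be its part in market $j$. Indices are taken modulo $a$. Market $j$ is shared by bidder $j$, who has color $+$ there, and bidder $j+1$, who has color $-$ there.

\medskip\noindent\emph{Single-minded bidders.}
For each $b\in[B]$ and $y\in\{0,1\}^{W_b}$, there is a bidder $(b,y)$ with value $(a-2)/B$. Her bundle contains $Q_b^0(y)$ in every market. It also contains auxiliary items that enforce consistency, as in the graphs of~\cite{FGLSS96}:
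\begin{itemize}
\item For each $b$, one item is wanted by all the bidders $(b,y)$.
\item For each $b<b'$ and $\nu\in W_b\cap W_{b'}$, there are two items, numbered $0$ and $1$. Bidder $(b,y)$ wants item $y_\nu$, and bidder $(b',y')$ wants item $1-y'_\nu$. They want the same one exactly when $y_\nu\ne y'_\nu$.
\end{itemize}
The sets of these bidders with disjoint bundles are therefore exactly the sets $\{(b,x[b]):b\in\Gamma\}$, for $x\in\{0,1\}^N$ and $\Gamma\subseteq[B]$.

\medskip\noindent\emph{Subadditive bidders.}
A vector $s$ of tree vertices defines a price list $p=p_j(s)$ for each market $j$. Suppose that $s(\ell)$ is on leg $i$, at distance $t$ from the center.
\begin{itemize}
\item If bidder $i$ does not share market $j$, then $p(\ell,0)=1/\lambda$ and $p(\ell,+)=p(\ell,-)=1$.
\item If bidder $i$ shares market $j$ and has color $\sigma$ there, then
\[
p(\ell,0)=\min\Big\{1,\frac1\lambda+\frac t{\lambda^2}\Big\},\qquad
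p(\ell,\sigma)=\min\Big\{1,\frac1\lambda+\frac{q-t}{\lambda^2}\Big\},
\]
and the third color has price $1$.
\end{itemize}
The two rules agree at the center. In the second, $p(\ell,0)<1$ only if $t<q/2$, and $p(\ell,\sigma)<1$ only if $t>q/2$. So $p$ is a price list. Moving $s(\ell)$ along an edge changes each price by at most $1/\lambda^2$.

Player $i$, holding $s_i$, sets $v_i(\emptyset)=0$ and
\[
v_i(S)\;\coloneqq\;f_{p_i(s_i)}(S^{(i)})+f_{p_{i-1}(s_i)}(S^{(i-1)})+\frac5\lambda\qquad\text{for }S\ne\emptyset .
\]
This valuation is monotone. It is subadditive because the constant $5/\lambda$ absorbs the two errors from property~(1).

\medskip\noindent\emph{$1$-instances.}
Suppose $s_i(\ell)=u_i$ for all $i$. Serve every single-minded bidder $(b,\ell[b])$. In each market and for each $\sigma\in\{+,-\}$, give $\bigcup_bQ_b^\sigma(\ell[b])$ to the bidder of color $\sigma$. Her price for $(\ell,\sigma)$ in that market is $1/\lambda$, so property~(3) applies. These bundles are nonempty, since $f_p(\emptyset)\le1/2$ by property~(2). The welfare is at least
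\[
(a-2)+a\Big(2-\frac6\lambda+\frac5\lambda\Big)\;=\;3a-2-\frac a\lambda .
\]

\noindent\emph{$0$-instances.}
Fix an allocation. Let its single-minded winners be $\{(b,x[b]):b\in\Gamma\}$, and put $\gamma=|\Gamma|/B$. By property~(5), replacing each $p_j(s_i)$ with $p_j(s_1)$ changes each $v_i$ by at most $2/\lambda$. We make this replacement and drop the constants $5/\lambda$, at a total cost of at most $7a/\lambda$. Now the two bidders in each market use the same function.

Choose a leg $i$ containing $s_1(\ell(x))$. The two markets shared by bidder $i$ contribute at most $1$ each, by property~(2). In each of the other $a-2$ markets, the price of $(\ell(x),0)$ is $1/\lambda$, so property~(4) applies. The welfare is therefore at most
\[
\gamma(a-2)+2+(a-2)\Big(1-\gamma+\frac3\lambda\Big)+\frac{7a}\lambda\;\le\;a\Big(1+\frac{10}\lambda\Big).
\]

\noindent\emph{Communication.}
The ratio between the two cases is at least
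\[
3-\frac2a-\frac{31}\lambda\;\ge\;3-\frac2n-\frac{33}\lambda\;\ge\;3-\frac2n-\frac\eps2 .
\]
The players run the approximation, announce their values, and accept if the welfare exceeds $a(1+10/\lambda)$. They never accept a $0$-instance. By Lemma~\ref{lem:gap}, they accept each $1$-instance with probability at least $\eps/18$. By Theorem~\ref{thm:star}, the approximation costs at least
\begin{equation}\label{eq:final}
e^{N/8}/\lambda^{O(1)}-O(\lambda\log(\lambda B)).
\end{equation}
For an absolute constant $C_0$, the construction has at most $2^{C_0\lambda}N$ items and at most that many single-minded bidders. Take $N=\lfloor\min\{c,m\}/2^{C_0\lambda}\rfloor$. If $C$ is large enough and $k\ge1$, then $N\ge2^{C/(2\eps)}k$, and~\eqref{eq:final} is at least $2^k$.
\end{proof}

\section{Valuations from Priced Set Covers}\label{sec:market}

This section proves Proposition~\ref{prop:market}. Set
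\[
\Lambda\coloneqq3^{\lambda+1},\qquad\eta\coloneqq\frac1{\lambda\Lambda^2},\qquad B\coloneqq\frac{3N}\eta ,
\]
and let $d=O(\lambda)$ be the least integer with $(7/8)^d\le\eta/6$.

\subsection{The Code and the Items}

A Hamming ball of radius $N/4$ contains at most an $e^{-N/8}$ fraction of $\{0,1\}^N$. A greedy choice therefore gives a code $\calC$ with distance at least $N/4$ and size at least $e^{N/8}$. Let $\ell(x)$ be a codeword nearest to $x$. Every other codeword is at distance at least $N/8$ from $x$. The windows amplify this distance, in the manner of~\cite{ABNNR92}.

\begin{lemma}\label{lem:windows}
There are windows $W_1,\dots,W_B$ of size at most $d$, with $\sum_{b<b'}|W_b\cap W_{b'}|\le B^2d^2/N$, such that any $x,x'$ at distance at least $N/8$ satisfy $x[b]=x'[b]$ for at most $\eta B$ values of $b$.
\end{lemma}
\begin{proof}
Form each window from $d$ independent uniform samples of $[N]$. A window misses a fixed set of size at least $N/8$ with probability at most $\eta/6$. So the probability that at least $\eta B=3N$ windows miss it is at most $2^{-3N}$. A union bound over all such sets gives failure probability at most $1/4$. The sum of the intersections has mean at most $B^2d^2/(2N)$, so it exceeds the stated bound with probability at most $1/2$.
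\end{proof}

We call the elements of $\{0,1\}^{W_b}$ the \emph{symbols} of block $b$. Each item $\omega\in Q_b$ carries a coloring of these symbols by $\{0,+,-\}$, and we set
\[
Q_b^\sigma(y)\;\coloneqq\;\{\omega\in Q_b:\omega(y)=\sigma\}.
\]
We choose $Q_b$ to be \emph{universal}: any prescription of colors to at most $3\lambda$ distinct symbols is matched by some item. This is a three-color version of the independent families of~\cite{KS73}.

There are at most $(3\cdot2^d)^{3\lambda}$ nonempty prescriptions. If the colorings are independent and uniform, each prescription is unmatched with probability at most $\exp(-3^{-3\lambda}|Q_b|)$. So $|Q_b|=2^{O(\lambda)}$ items suffice. All the size bounds of Proposition~\ref{prop:market} follow.

\subsection{Tiles and Covers}

Fix a price list $p$. We cover bundles by \emph{tiles}, which are of two kinds. Tiles with different indices count as different, even if they are equal as sets.
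\begin{itemize}
\item For $\ell\in\calC$ and a color $\sigma$, the tile $D_{\ell,\sigma}\coloneqq\bigcup_b\big(Q_b\setminus Q_b^\sigma(\ell[b])\big)$ has price $p(\ell,\sigma)$. Its \emph{label} in block $b$ is $(\ell[b],\sigma)$.
\item For $x\in\{0,1\}^N$, the tile $E_x\coloneqq\bigcup_{b:\,x[b]\ne\ell(x)[b]}\big(Q_b\setminus Q_b^0(x[b])\big)$ has price $1/\lambda$. Its label is $(x[b],0)$ in the blocks of this union. It has no label in the other blocks.
\end{itemize}
Two tiles \emph{clash} in a block if both have price below $1$, and their labels there have the same symbol but different colors. A block is \emph{clean} for a set $L$ of tiles if no two tiles of $L$ clash in it.

\begin{lemma}\label{lem:clean}
If $|L|\le\Lambda$, then all but at most $B/\lambda$ blocks are clean for $L$.
\end{lemma}
\begin{proof}
Since $\Lambda^2\eta=1/\lambda$, it suffices to show that two tiles clash in at most $\eta B$ blocks. Tiles $D_{\ell,\sigma}$ and $D_{\ell,\sigma'}$ never clash, because $p$ is a price list. Tiles $E_x$ and $E_{x'}$ never clash, because both use color $0$. Tiles $E_x$ and $D_{\ell(x),\sigma}$ never have the same symbol. In every remaining case, the two tiles are indexed by strings at distance at least $N/8$, and Lemma~\ref{lem:windows} applies.
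\end{proof}

Let $h_{L,b}(S)$ be the least total price of tiles from $L$ that cover $S\cap Q_b$, capped at $1$. It equals $1$ if there is no cover. This function is monotone and subadditive in $S$, and it does not increase when $L$ grows.

\begin{lemma}\label{lem:sparse}
If block $b$ is clean for $L$ and $X\cup Y\cup Z\supseteq Q_b$, then $h_{L,b}$ equals $1$ on at least one of $X,Y,Z$.
\end{lemma}
\begin{proof}
Otherwise $Q_b$ is covered by at most $3\lambda$ tiles of $L$, each with price below $1$. Their labels in block $b$ are consistent. By universality, some item matches all of these labels. That item lies in none of the tiles, a contradiction.
\end{proof}

Write $\overline S=Q\setminus S$. For $1\le t\le\lambda+1$, define
\[
g_t(S)\coloneqq\min_{|L|\le3^t}\frac1B\sum_{b}h_{L,b}(S),\qquad
g(S)\coloneqq\frac1\lambda\sum_{t=1}^\lambda g_t(S),\qquad
f_p(S)\coloneqq\frac{1+g(S)-g(\overline S)}2 .
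\]
The last formula is the symmetrization behind the valuations of~\cite{EFNTW19}. Averaging over $t$ lets us merge three sets of tiles at small cost. Indeed, all $g_t$ take values in $[0,1]$, so
\begin{equation}\label{eq:shift}
\frac1\lambda\sum_{t=1}^\lambda g_{t+1}(S)\;\ge\;g(S)-\frac1\lambda .
\end{equation}

\subsection{Properties of the Valuations}

\begin{lemma}\label{lem:subadd}
For all $S,T\subseteq Q$, we have $f_p(S\cup T)\le f_p(S)+f_p(T)+5/(2\lambda)$.
\end{lemma}
\begin{proof}
Let $R=\overline{S\cup T}$ and fix $t\le\lambda$. Let $L$ be the union of sets of tiles attaining $g_t(S)$, $g_t(T)$, and $g_t(R)$. Then $|L|\le3^{t+1}\le\Lambda$. We claim that in a clean block, $h=h_{L,b}$ satisfies
\begin{equation}\label{eq:block}
h(S\cup T)+h(\overline S)+h(\overline T)\;\le\;1+h(S)+h(T)+h(R).
\end{equation}
By Lemma~\ref{lem:sparse}, one of $h(R),h(S),h(T)$ equals $1$. If $h(R)=1$, use $h(S\cup T)\le h(S)+h(T)$ and bound the other two terms on the left by $1$. If $h(S)=1$, do the same with $h(\overline S)\le h(T)+h(R)$. The case $h(T)=1$ is symmetric.

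In any other block, \eqref{eq:block} fails by at most $2$. Averaging over blocks and using Lemma~\ref{lem:clean},
\[
g_{t+1}(S\cup T)+g_{t+1}(\overline S)+g_{t+1}(\overline T)\;\le\;1+g_t(S)+g_t(T)+g_t(R)+\frac2\lambda .
\]
Averaging over $t$ and applying~\eqref{eq:shift} three times,
\[
g(S\cup T)+g(\overline S)+g(\overline T)\;\le\;1+g(S)+g(T)+g(R)+\frac5\lambda .
\]
By the definition of $f_p$, this is the claimed inequality.
\end{proof}

\begin{lemma}\label{lem:cheap}
Let $S,T$ be disjoint and let $\Gamma\subseteq[B]$. Suppose $L_0$ consists of at most two tiles, each of price $1/\lambda$, and for every $b\in\Gamma$ one of them contains $(S\cup T)\cap Q_b$. Then
\[
f_p(S)+f_p(T)\;\le\;1-|\Gamma|/B+3/\lambda .
\]
\end{lemma}
\begin{proof}
Put $\gamma=|\Gamma|/B$ and fix $t\le\lambda$. Let $L$ be the union of $L_0$ and a set of tiles attaining $g_t(\overline T)$. Then $|L|\le3^{t+1}$.

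Since $S\subseteq\overline T$, every block has $h_{L,b}(S)\le h_{L,b}(\overline T)$. In a clean block of $\Gamma$, both $h_{L,b}(S)$ and $h_{L,b}(T)$ are at most $1/\lambda$, so $h_{L,b}(\overline T)=1$ by Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:clean},
\[
g_{t+1}(S)\;\le\;g_t(\overline T)-\Big(\gamma-\frac1\lambda\Big)\Big(1-\frac1\lambda\Big)\;\le\;g_t(\overline T)-\gamma+\frac2\lambda .
\]
Now~\eqref{eq:shift} gives $g(S)-g(\overline T)\le-\gamma+3/\lambda$. By symmetry, the same bound holds for $g(T)-g(\overline S)$. The average of these two differences is $f_p(S)+f_p(T)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:market}]
By construction, $f_p$ is monotone, its values are multiples of $1/(2\lambda^3B)$ in $[0,1]$, and $f_p(S)+f_p(\overline S)=1$. This gives property~(2). Property~(1) is Lemma~\ref{lem:subadd}.

For property~(3), apply Lemma~\ref{lem:cheap} with $S=D_{\ell,\sigma}$, $T=\emptyset$, $\Gamma=[B]$, and $L_0=\{D_{\ell,\sigma}\}$. We get $f_p(D_{\ell,\sigma})\le3/\lambda$. The set in property~(3) is the complement of $D_{\ell,\sigma}$.

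For property~(4), apply Lemma~\ref{lem:cheap} with $L_0=\{D_{\ell(x),0},E_x\}$. The set $Q_b\setminus Q_b^0(x[b])$ lies in the first tile if $x[b]=\ell(x)[b]$, and in the second otherwise.

For property~(5), note that the tiles themselves do not depend on $p$. A cover of price below $1$ has fewer than $\lambda$ tiles. So changing each price by at most $1/\lambda^2$ changes each $h_{L,b}(S)$ by at most $1/\lambda$. The same bound then holds for $g_t$, $g$, and $f_p$.
\end{proof}

\section{Multi-Player StarGap}\label{sec:star}

This section proves Theorem~\ref{thm:star}. We reduce to one coordinate by the direct sum argument of~\cite{BJKS04}, and then compare transcripts along the legs of the tree. Fix a protocol as in the theorem, with cost $\beta$ and transcript $\Pi$. We write $\MI$ for mutual information and $\TV$ for total variation distance.

\subsection{Reduction to One Coordinate}

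Generate each coordinate $\ell$ independently, as follows. Choose a uniform pair $D_\ell=(e,i)$ consisting of an edge and a player. There are $n^2q$ such pairs. Write $e=\{u,u'\}$, where $u$ is closer to the center. Player $i$ gets a uniform endpoint of $e$, and every other player gets $u$. Let $X_\ell$ be the resulting $n$-tuple of vertices. The whole input $X$ is always a $0$-instance.

The $X_\ell$ are independent given $D=(D_1,\dots,D_z)$, and the public coins are independent of $(X,D)$. Hence
\[
\sum_\ell\MI(X_\ell;\Pi\mid D)\;\le\;\MI(X;\Pi\mid D)\;\le\;\beta .
\]
Fix $\ell$ with $\MI(X_\ell;\Pi\mid D)\le\beta/z$.

Define a protocol whose input is an $n$-tuple $y$ of vertices. The players sample $D_{-\ell}$ publicly. Each then samples her entries in the other coordinates privately, which is possible because the entries are independent given $D_{-\ell}$. They put $y$ in coordinate $\ell$ and run the original protocol.

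Let $P_y$ be the distribution of the new transcript $\tau=(D_{-\ell},\Pi)$. For a vertex $u$, abbreviate $P_{(u,\dots,u)}$ to $P_u$. The new protocol always rejects a constant tuple, and accepts $(u_1,\dots,u_n)$ with probability at least $\pi$. As for every blackboard protocol, there are nonnegative functions $\rho_i$ with
\begin{equation}\label{eq:product}
P_y(\tau)\;=\;\prod_{i\in[n]}\rho_i(y_i,\tau).
\end{equation}

For $e=\{u,u'\}$ as above, let $\Delta_{e,i}\coloneqq\TV(P_u,P_y)$, where $y$ has $u'$ in position $i$ and $u$ elsewhere.

\begin{lemma}\label{lem:info}
$\sum_{e,i}\Delta_{e,i}\le n^2q\sqrt{2\beta/z}$.
\end{lemma}
\begin{proof}
Given $D_\ell=(e,i)$, the input is uniform on two tuples. Each of their transcript distributions is at distance $\Delta_{e,i}/2$ from the mean of the two. By Pinsker's inequality, $\MI(X_\ell;\tau\mid D_\ell=(e,i))\ge\Delta_{e,i}^2/2$. The average of the left side over $(e,i)$ is $\MI(X_\ell;\Pi\mid D)\le\beta/z$. Now apply the Cauchy--Schwarz inequality.
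\end{proof}

\subsection{Comparing Transcripts}

The next lemma is a form of the rectangle argument in~\cite[Section~7]{QWZ25}.

\begin{lemma}\label{lem:edge}
For every edge $e=\{u,u'\}$, we have $\TV(P_u,P_{u'})\le\sum_i\Delta_{e,i}$.
\end{lemma}
\begin{proof}
For $\tau$ with $P_u(\tau)>0$, let $r_i=\rho_i(u',\tau)/\rho_i(u,\tau)$. By~\eqref{eq:product},
\[
\TV(P_u,P_{u'})=\E_{\tau\sim P_u}\Big[\Big(1-\prod_ir_i\Big)^+\Big],\qquad
\Delta_{e,i}=\E_{\tau\sim P_u}\big[(1-r_i)^+\big].
\]
The lemma follows from $\prod_ir_i\ge\prod_i\min\{r_i,1\}\ge1-\sum_i(1-r_i)^+$.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $\theta\coloneqq\sum_{j\in[n]}\TV(P_{u_0},P_{u_j})$. The legs have no edges in common, so the triangle inequality and Lemmas~\ref{lem:edge} and~\ref{lem:info} give $\theta\le n^2q\sqrt{2\beta/z}$.

Let $\mathcal R$ be the set of rejecting transcripts, so that $P_{u_0}(\mathcal R)=1$. Pointwise we have $\min_{j\in[n]}P_{u_j}\ge P_{u_0}-\sum_j(P_{u_0}-P_{u_j})^+$. Therefore
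\[
\sum_{\tau\in\mathcal R}\min_{j\in[n]}P_{u_j}(\tau)\;\ge\;1-\theta .
\]
Let $y^0,\dots,y^{n-1}$ be the cyclic shifts of $y^0=(u_1,\dots,u_n)$. Across these shifts, each player holds each leaf exactly once. So~\eqref{eq:product} gives $\prod_kP_{y^k}(\tau)=\prod_{j\in[n]}P_{u_j}(\tau)$. By H\"older's inequality and $P_{y^0}(\mathcal R)\le1-\pi$,
\[
1-\theta\;\le\;\sum_{\tau\in\mathcal R}\prod_kP_{y^k}(\tau)^{1/n}\;\le\;\prod_kP_{y^k}(\mathcal R)^{1/n}\;\le\;(1-\pi)^{1/n}\;\le\;1-\frac\pi n .
\]
Hence $\pi/n\le n^2q\sqrt{2\beta/z}$, which is $\beta\ge\pi^2z/(2n^6q^2)$.
\end{proof}

\end{document}
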